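\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}

\title{On Schoenberg's Problem\\ Rational Polygons and Rational Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

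\begin{document}
\maketitle

\begin{abstract}
Schoenberg's problem asks whether every polygon can be approximated by
polygons whose sides and diagonals are all rational. Mordell settled
quadrilaterals in 1960, and pentagons are the first open case. We determine
exactly which graphs have a variety of rational drawings that is of general
type. The criterion is a partition inequality from rigidity theory. Assuming
the Bombieri--Lang conjecture over $\Q$, we deduce that $n\ge3$ points in the
plane determine at most $3n-6$ rational distances, unless their coordinates
satisfy a fixed polynomial equation. The bound is sharp, and it answers
Schoenberg's question negatively for every $n\ge5$. Under the same hypothesis
we classify the triangulations and the graphs of maximum degree four whose
rational drawings are dense, and we refute the pentagon insertion conjecture
that was proposed as a route to Harborth's conjecture.
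\end{abstract}

\section{Introduction}

Schoenberg's problem~\cite{Besicovitch} asks whether polygons with rational
sides and diagonals are dense among all polygons. Besicovitch expected a
negative answer, but Mordell~\cite{Mordell} proved density for
quadrilaterals. The question makes sense for any graph: can every drawing be
perturbed so that all edges get rational lengths? For a planar graph, a
positive answer gives the crossing-free drawing with integer edge lengths
that Harborth's conjecture asks for.

The standard method adds one vertex at a time. It works for a vertex of
degree three~\cite{Almering,Berry,CTZ}. Kintali~\cite{Kintali} showed that a
vertex of degree four can be inserted somewhere in a quadrilateral face with
a rational interior diagonal, and conjectured that one of degree five can
always be inserted in a pentagon. In this paper we locate the limit of
approximation and of insertion. The geometric classification and all density
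statements are unconditional. All non-density statements assume the
Bombieri--Lang conjecture.

\subsection{Basics}

Graphs are finite and simple. For a set $S$ of edges, $V(S)$ is the set of
their endpoints. Classes of a partition are nonempty.

\begin{definition}[Rational placements]
A \emph{placement} of $G=(V,E)$ is a map $p:V\to\R^2$. It is
\emph{length-rational} if every edge has rational length, and
\emph{rational} if also $p(V)\subset\Q^2$. The graph is
\emph{approximable} if its rational placements are dense in $(\R^2)^V$.
\end{definition}

\begin{definition}[Stiff graph]
A graph with $n$ vertices, at least two edges, and no isolated vertex is
\emph{stiff} if every partition $E_1,\dots,E_m$ of its edge set satisfies
\begin{equation}\label{eq:stiffgraph}
 \sum_{i=1}^m\bigl(2|V(E_i)|-3\bigr)\ \ge\ 2n-4+\min(m,3).
\end{equation}
\end{definition}

With $2n-3$ on the right, this is the Lov\'asz--Yemini criterion for generic
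rigidity in the plane~\cite{LY}. The graph $K_4$ is not stiff, as the
partition into single edges shows. We will see that $K_5$, $K_{4,4}$, and the
octahedron are stiff.

\subsection{Distance varieties}

Let $G$ be connected with $n\ge3$ vertices. Fix an edge $e_0=v_1v_2$, and put
$(x_{v_1},y_{v_1})=(0,0)$ and $(x_{v_2},y_{v_2})=(1,0)$. The \emph{drawing
variety} $X_G$ is defined over $\Q$ by
\[
 d_{uv}^2=(x_u-x_v)^2+(y_u-y_v)^2\qquad(uv\in E\setminus\{e_0\}).
\]
It is geometrically irreducible of dimension $2n-4$
(Section~\ref{sec:distance}). A similarity of the plane shows that its
birational class does not depend on $e_0$. The \emph{length variety} $M_G$ is
the closure of its projection to the coordinates $d_{uv}$. Rational
placements give rational points of $X_G$, and length-rational placements give
rational points of $M_G$. A variety is \emph{of general type} if a smooth
projective model has big canonical class.

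\begin{conjecture}[Bombieri--Lang over $\Q$]\label{conj:BL}
On a positive-dimensional variety of general type defined over $\Q$, the
rational points are not Zariski dense.
\end{conjecture}

\subsection{Main results and scope}

\begin{maintheorem}[Classification theorem]\label{thm:class}
Let $G$ be a connected graph with at least three vertices.
\begin{enumerate}
\item[(i)] $X_G$ is of general type if and only if $G$ is stiff.
\item[(ii)] $X_G$ has a dominant rational map over $\C$ to a
positive-dimensional variety of general type if and only if $G$ has a stiff
subgraph.
\item[(iii)] If $G$ is stiff and $3$-connected, then $M_G$ is of general type.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[The number of rational distances]\label{thm:count}
Let $n\ge3$. Configurations of $n$ points in which at least $3n-6$ pairs are
at rational distance are dense in $\R^{2n}$. Under
Conjecture~\ref{conj:BL}, there is a nonzero polynomial on $\R^{2n}$ that
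vanishes on every configuration with more than $3n-6$ such pairs. In
particular, under that conjecture, the $n$-gons with rational sides and
diagonals are nowhere dense for every $n\ge5$.
\end{maintheorem}

A plane triangulation is \emph{stacked} if it arises from a triangle by
repeatedly inserting a vertex of degree three in a face. An edge cut is
\emph{nontrivial} if each side has at least two vertices.

\begin{maintheorem}[Triangulations and degree four]\label{thm:families}
\leavevmode
\begin{enumerate}
\item[(i)] A stacked triangulation is approximable. Every other plane
triangulation has a $3$-connected stiff subgraph.
\item[(ii)] A connected $4$-regular graph whose nontrivial edge cuts all have
at least six edges is stiff. Every other connected graph of maximum degree at
most four is approximable.
\end{enumerate}
Under Conjecture~\ref{conj:BL}, a graph in either class is therefore
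approximable if and only if it has no stiff subgraph.
\end{maintheorem}

Following~\cite{Kintali}, call an interior point of a simple polygon
\emph{admissible} if the open segments joining it to the vertices lie in the
interior.

\begin{maintheorem}[Failure of pentagon insertion]\label{thm:pentagon}
Under Conjecture~\ref{conj:BL}, some simple pentagon with vertices in $\Z^2$
and integer sides has no admissible point of $\Q^2$ at rational distance from
all five vertices. Thus \cite[Conjecture~1.24]{Kintali} contradicts the
Bombieri--Lang conjecture.
\end{maintheorem}

We do not remove Conjecture~\ref{conj:BL}. Doing so in
Theorem~\ref{thm:count}, for any $n\ge5$, would show that no dense subset of
the plane has all its distances rational, and so would settle the
Erd\H{o}s--Ulam problem. None of our results argues against Harborth's
conjecture, which needs only one drawing of each graph.

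\subsection{Related work}

Almering~\cite{Almering} strengthened Mordell's theorem by showing that the
points at rational distance from a rational-sided triangle are dense.
Berry~\cite{Berry} and Corvaja, Turchet, and Zannier~\cite{CTZ} weakened the
hypothesis on the triangle. Daykin~\cite{Daykin} approximated certain
symmetric hexagons. Geelen, Guo, and McKinnon~\cite{GGM} approximated cubic
graphs, and Benediktovich~\cite{Benediktovich} treated connected graphs of
maximum degree four that are not $4$-regular. For $4$-regular planar graphs,
Sun~\cite{Sun} and Chang and Sun~\cite{ChangSun} constructed drawings with
integer edge lengths, in some cases by using small edge cuts. These are
existence results and do not assert density.

Tao~\cite{Tao} and Shaffaf~\cite{Shaffaf} derived a negative answer to the
Erd\H{o}s--Ulam problem from the Bombieri--Lang conjecture. Ascher, Braune,
and Turchet~\cite{ABT} obtained a conditional, unspecified bound on the size
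of a rational distance set in general position. This rules out density of
rational $n$-gons for all sufficiently large $n$. The closest result to ours
is in~\cite{CTZ}: the points at rational distance from four \emph{fixed}
points come from a surface of general type. That does not decide the
five-point problem, because the exceptional curves move with the four points.
Indeed, $K_5$ minus an edge has vertices of degree four and is approximable.

Several ingredients are borrowed. The covers in Section~\ref{sec:stiff} are
Hirzebruch's Kummer covers~\cite{Hirzebruch}, of exponent two and in any
dimension. Our weightings satisfy the usual klt and Calabi--Yau conditions
for weighted arrangements (see~\cite{dBP}), with negative weights allowed.
Our ears are modeled on the ear decompositions of rigidity matroids used by
Jackson and Jord\'an~\cite{JJ}. Section~\ref{sec:four} combines Love's
theorem~\cite{Love} with the familiar device of alternating two elliptic
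fibrations (see~\cite{LMvL}).

\subsection{Results at a glance}

\begin{center}\small
\begin{tabular}{@{}L{.40\linewidth}L{.20\linewidth}L{.15\linewidth}L{.16\linewidth}@{}}
\toprule
Graph & Rational placements & Hypothesis & Result\\
\midrule
Contains a stiff subgraph & Nowhere dense & Conjecture~\ref{conj:BL} &
Proposition~\ref{prop:nondense}\\
More than $3n-6$ edges, such as $K_5$ & Nowhere dense &
Conjecture~\ref{conj:BL} & Theorem~\ref{thm:count}\\
Triangulation that is not stacked & Nowhere dense & Conjecture~\ref{conj:BL} &
Theorem~\ref{thm:families}\\
Connected and $4$-regular, with a nontrivial cut of at most four edges &
Dense & None & Theorem~\ref{thm:families}\\
Connected and $4$-regular, with no such cut & Nowhere dense &
Conjecture~\ref{conj:BL} & Theorem~\ref{thm:families}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Proof strategy and organization}

In the coordinates $z=x+iy$ and $w=x-iy$, a squared distance factors as
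$(z_u-z_v)(w_u-w_v)$. Hence $X_G$ is birational to a quotient of $Y\times Y$,
where $Y$ is obtained by adjoining square roots of the differences $z_u-z_v$.
The natural model of $Y$ is an intersection of diagonal quadrics. Its
singularities can be far from canonical, so adjunction does not decide its
type. We avoid resolving them explicitly. Stiffness produces two regular
bicanonical forms whose ratio is a ratio of two linear forms. The fibers of
this ratio are covers of the same kind, attached to stiff arrangements of
smaller rank, and induction applies.

Section~\ref{sec:tools} states the results we quote.
Sections~\ref{sec:stiff} and~\ref{sec:nonstiff} treat arbitrary hyperplane
arrangements, and Section~\ref{sec:distance} proves Theorem~\ref{thm:class}.
Sections~\ref{sec:dense}--\ref{sec:pentagon} give the applications.

\section{Shared tools}\label{sec:tools}

\subsection{Birational geometry}

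We work over $\C$, write $\kappa$ for Kodaira dimension, and regard a point as
being of general type. We use the following standard facts.
\begin{enumerate}
\item[(G1)] A generically finite cover of a variety of general type is of
general type. So is any subvariety through a very general point of such a
variety. Consequently, if a product dominates a positive-dimensional variety
of general type, then so does one of its factors: restrict the map to the
slices through a very general point.
\item[(G2)] Neither a rational curve nor a variety with $\kappa=0$ dominates a
positive-dimensional variety of general type. The second case follows from
additivity of $\kappa$ over a base of general type~\cite{Kawamata}.
\item[(G3)] Let $Y$ be smooth and projective, and let $\pi:Y\to\PP^1$ be
surjective. If the components of a general fiber are of general type, and
$2K_Y-\pi^*(\infty)$ is linearly equivalent to an effective divisor, then $Y$
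is of general type. This is \cite[Proposition~1.14]{Mori}, applied to the
Stein factorization.
\end{enumerate}

\begin{lemma}[Quotients by involutions]\label{lem:quotient}
Let a finite group $\Gamma$ of exponent two act on a smooth projective
variety $Z$ of general type. If the fixed locus of each nonidentity element
has codimension at least two, then $Z/\Gamma$ is of general type.
\end{lemma}

\begin{proof}
At a fixed point, a nonidentity element has the eigenvalue $-1$ at least
twice, so its age is at least one. By the Reid--Tai criterion~\cite{Reid},
$Z/\Gamma$ has canonical singularities. The quotient map is \'etale in
codimension one, so $K_{Z/\Gamma}$ pulls back to $K_Z$ and is big. Hence a
resolution has big canonical class.
\end{proof}

\subsection{Matroids and rigidity}

An \emph{arrangement} is a nonempty finite set $E$ of nonzero, pairwise
non-proportional vectors spanning a complex vector space $W$. We view its
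elements as linear forms on $W^*$. For $S\subset E$, let $\langle S\rangle$ be
its span and $r(S)=\dim\langle S\rangle$. The \emph{rank} of $E$ is
$r=\dim W$. A set $S$ is \emph{sparse} if $|T|\le2r(T)-1$ for every nonempty
$T\subset S$.

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
The sparse sets are the independent sets of a matroid. The largest size of a
sparse subset of $S$ is the minimum of $\sum_i(2r(S_i)-1)$ over all partitions
$\{S_i\}$ of $S$.
\end{theorem}

\begin{theorem}[Lov\'asz~\cite{Lovasz,LY}]\label{thm:lovasz}
For nonzero subspaces $W_1,\dots,W_m\subset W$ and a general hyperplane $H$,
\[
 \dim\sum_i(W_i\cap H)=\min\sum_j\Bigl(\dim\sum_{i\in I_j}W_i-1\Bigr),
\]
where the minimum is over all partitions $\{I_j\}$ of $\{1,\dots,m\}$.
\end{theorem}

\begin{theorem}[Complex global rigidity~\cite{JJ,GT,JO}]\label{thm:global}
Suppose that $G$ is $3$-connected and that $G-e$ is generically rigid in the
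plane for every edge $e$. Let $p:V\to\C^2$ be generic. If $q:V\to\C^2$ has the
same squared edge lengths as $p$, then it has the same squared distances
between all pairs of vertices.
\end{theorem}

\subsection{Rational-distance points}

\begin{theorem}[Corvaja--Turchet--Zannier {\cite[Theorem~1.1]{CTZ}}]
\label{thm:ctz}
The points at rational distance from three given non-collinear points of
$\Q^2$ are dense in $\R^2$.
\end{theorem}

These points lie in $\Q^2$, as one sees by subtracting the squared distance
equations. So adding a vertex of degree at most three preserves
approximability. In particular, every \emph{$3$-degenerate} graph, meaning one
whose nonempty subgraphs all have a vertex of degree at most three, is
approximable.

For $\gamma,\gamma'\in\C$, put $g=\operatorname{Re}(\gamma'-\gamma)$,
$h=\operatorname{Im}\gamma$, $h'=\operatorname{Im}\gamma'$, and
\[
 \Phi(\gamma,\gamma')=ghh'(h^2-h'^2)\bigl(16g^4h^2h'^2-(h^2-h'^2)^4\bigr).
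\]
This is a homogeneous real polynomial. If one argument is fixed and not real,
then $\Phi$ does not vanish identically in the other.

\begin{lemma}[Love's theorem on a line]\label{lem:love}
If $\gamma,\gamma'\in\Q(i)$ and $\Phi(\gamma,\gamma')\ne0$, then the numbers
$x\in\Q$ for which $|x+\gamma|$ and $|x+\gamma'|$ are rational are dense in
$\R$. So are the numbers $\tau\in\Q$ for which $|1+\tau\gamma|$ and
$|1+\tau\gamma'|$ are rational.
\end{lemma}

\begin{proof}
Love's theorem~\cite{Love}, in the form of \cite[Theorem~3.4]{Kintali}, says
the following. Let $\rho,s\in\Q^\times$ satisfy $s\ne\pm1$ and
$4\rho^2s\ne\pm(1-s^2)^2$. Then the $\alpha\in\Q$ for which $1+\alpha^2$ and
$1+(\rho-s\alpha)^2$ are rational squares are dense in $\R$. Take $s=h/h'$,
$\rho=-g/h'$, and $\alpha=(x+\operatorname{Re}\gamma)/h$. For the second
statement take $\tau=1/x$.
\end{proof}

\section{Stiff arrangements}\label{sec:stiff}

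For an arrangement $E$, let $Y_E$ be a smooth projective variety with function
field
\[
 \C(\PP(W^*))\bigl(\sqrt{e/f}:e,f\in E\bigr),
\]
where $\PP(W^*)$ is the space of lines in $W^*$. It has dimension $r-1$. By
unique factorization it has degree $2^{|E|-1}$ over $\PP(W^*)$. Call $E$
\emph{stiff} if every partition $E_1,\dots,E_m$ of $E$ satisfies
\begin{equation}\label{eq:stiff}
 \sum_{i=1}^m\bigl(2r(E_i)-1\bigr)\ \ge\ 2r-2+\min(m,3).
\end{equation}

\begin{theorem}[Stiff arrangement theorem]\label{thm:stiff}
If $E$ is stiff, then $Y_E$ is of general type.
\end{theorem}

\subsection{Weightings and bicanonical forms}

\begin{definition}[Weighting]
Let $U\subset W$ be a nonzero subspace. Consider a finitely supported
integer-valued function $c$ on the nonzero vectors of $U$ modulo scalars, and
write $c(Z)$ for its sum over a subspace $Z$. It is a \emph{weighting} of $U$
if
\begin{enumerate}
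\item[(W1)] $c(\lambda)\le0$ unless $\lambda$ is proportional to an element of
$E$;
\item[(W2)] $c(U)=2\dim U$;
\item[(W3)] $c(Z)\le2\dim Z-1$ for every subspace $0\ne Z\subsetneq U$.
\end{enumerate}
\end{definition}

For a basis $x_1,\dots,x_r$ of $W$, let
$\Omega=\sum_i(-1)^{i-1}x_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots
\wedge dx_r$. A change of basis multiplies $\Omega$ by a constant. If $c$ is a
weighting of $W$, then
\[
 \eta_c=\Omega^{\otimes2}\Big/\prod_\lambda\lambda^{c(\lambda)}
\]
is homogeneous of degree zero by (W2). It is therefore a rational bicanonical
form on $\PP(W^*)$, defined up to a constant.

\begin{lemma}[Regularity]\label{lem:regular}
If $r\ge2$, the pullback of $\eta_c$ to $Y_E$ is regular.
\end{lemma}

\begin{proof}
Let $D$ be a prime divisor of $Y_E$. Choose $x_1\in W$ such that
$\nu(\lambda)=\ord_D(\lambda/x_1)$ is nonnegative for all nonzero
$\lambda\in W$. For $j\ge1$, the set
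$U_j=\{\lambda:\nu(\lambda)\ge j\}\cup\{0\}$ is a subspace not containing
$x_1$. Let $J=\max\nu$, so that $U_j\ne0$ exactly for $j\le J$. Extend $x_1$
to a basis adapted to this flag, and put $y_i=x_i/x_1$. Up to a constant,
\[
 \eta_c=(dy_2\wedge\dots\wedge dy_r)^{\otimes2}
 \Big/\prod_\lambda(\lambda/x_1)^{c(\lambda)}.
\]
If $J=0$, this is regular along $D$. In general, the wedge product of the
forms $dy_i/y_i$ has at most a simple pole along $D$. We also have
$\sum_i\nu(x_i)=\sum_j\dim U_j$ and
$\sum_\lambda c(\lambda)\nu(\lambda)=\sum_jc(U_j)$. Hence
\[
 \ord_D\eta_c\ \ge\ \sum_{j=1}^J\bigl(2\dim U_j-c(U_j)\bigr)-2.
\]
Each term of the sum is at least one by (W3), which settles the case $J\ge2$.

Let $J=1$. Since $E$ spans $W$, some $f\in E$ has $\nu(f)=0$. Each ratio $e/f$
with $e\in E$ is a square on $Y_E$, so $\nu(e)$ is even, and hence zero. Thus
$U_1$ contains no element of $E$. By (W1), $c(U_1)\le0$, and the displayed
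bound is again nonnegative.
\end{proof}

\subsection{Ears}

Fix a nonzero subspace $U\subset W$, and put
$k(S)=\dim(U+\langle S\rangle)-\dim U$. An \emph{ear} of $U$ is a sparse set
$S\subset E\setminus U$ that is minimal subject to $|S|>2k(S)$. Every proper
subset $T$ of an ear satisfies $|T|\le2k(T)$. Deleting one element shows that
$|S|=2k(S)+1\ge3$. For $f\in S$, sparsity then gives $r(S-f)\ge k(S)+1$, so
\begin{equation}\label{eq:meet}
 U\cap\langle S-f\rangle\ne0.
\end{equation}

\begin{lemma}[Adding an ear]\label{lem:ear}
Let $c$ be a weighting of $U$, let $S$ be an ear of $U$, and let
$0\ne\lambda\in U\cap\langle S\rangle$. Then
$c'=c+\mathbf 1_S-\mathbf 1_{\{\lambda\}}$ is a weighting of
$U'=U+\langle S\rangle$.
\end{lemma}

\begin{proof}
Conditions (W1) and (W2) are immediate. For (W3), let $0\ne Z\subsetneq U'$,
and put $Z_0=Z\cap U$ and $T=S\cap Z$. Then $k(T)\le\dim Z-\dim Z_0$, and
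$c'(Z)=c(Z_0)+|T|-\epsilon$, where $\epsilon$ is $1$ if $\lambda\in Z$ and $0$
otherwise.

If $Z_0=0$, then $c'(Z)=|T|\le2\dim Z-1$ by sparsity. If $Z_0=U$, then
$T\ne S$ and $\epsilon=1$, so $c'(Z)\le2\dim U+2k(T)-1\le2\dim Z-1$. In the
remaining case $c(Z_0)\le2\dim Z_0-1$, and it suffices to show
$|T|-\epsilon\le2k(T)$. For $T\ne S$ this holds by minimality. For $T=S$ it
holds because then $\epsilon=1$.
\end{proof}

\begin{lemma}[A bicanonical pencil]\label{lem:pencil}
If $E$ is stiff and $r\ge2$, then there are distinct $e,f\in E$ and nonzero
regular bicanonical forms $\eta,\eta'$ on $Y_E$ with $\eta/\eta'=e/f$.
\end{lemma}

\begin{proof}
The line spanned by an element of $E$ has a weighting, with the single weight
$2$. Let $U$ be a proper subspace of largest dimension that has a weighting
$c$, and put $k=r-\dim U\ge1$. By \eqref{eq:meet}, Lemma~\ref{lem:ear}, and
maximality, every ear $S$ of $U$ satisfies $U+\langle S\rangle=W$, and so has
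$2k+1$ elements. Any sparse subset of $E\setminus U$ with $2k+1$ elements
contains an ear, and therefore is one.

Both $E\cap U$ and $E\setminus U$ are nonempty. Adjoin the class $E\cap U$ to a
partition $S_1,\dots,S_l$ of $E\setminus U$. Then \eqref{eq:stiff} gives
\[
 \sum_{i=1}^l\bigl(2r(S_i)-1\bigr)\ \ge\ 2k+\min(l,2).
\]
By Theorem~\ref{thm:edmonds}, $E\setminus U$ has a sparse subset $S$ with
$2k+1$ elements. The partition into singletons now gives
$|E\setminus U|\ge2k+2$, so we can pick $e\in E\setminus(U\cup S)$. By matroid
augmentation, $\{e\}$ extends to a sparse set $S'=S-f+e$ for some $f\in S$.

Both $S$ and $S'$ are ears. By \eqref{eq:meet}, choose
$0\ne\lambda\in U\cap\langle S-f\rangle$. Lemma~\ref{lem:ear} applies to both
ears with this same $\lambda$. It gives two weightings of $W$ with difference
$\mathbf 1_{\{f\}}-\mathbf 1_{\{e\}}$. Their forms have ratio $e/f$, and they
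are regular by Lemma~\ref{lem:regular}.
\end{proof}

\subsection{Restriction and completion of the proof}

\begin{lemma}[Restriction]\label{lem:restrict}
Let $E$ be stiff, and let $e,f\in E$ be distinct. For $t\in\C$, let $E'$ be
the image of $E$ in $W/\langle e-tf\rangle$, with proportional vectors
identified. For all but finitely many $t$, this is a stiff arrangement of rank
$r-1$.
\end{lemma}

\begin{proof}
Exclude finitely many $t$, so that a subset of $E$ spans $e-tf$ only if it
spans both $e$ and $f$. Such subsets lose one unit of rank in the quotient,
and all other subsets keep their rank. Write $r'$ for the rank function in the
quotient.

A partition of $E'$ pulls back to a partition $E_1,\dots,E_m$ of $E$ in which
$e$ and $f$ share a class. Let $E_1,\dots,E_j$ be the classes that span both
$e$ and $f$. Then $j\ge1$, and their union $E_*$ satisfies
$r(E_*)-2\le\sum_{i\le j}(r(E_i)-2)$. Therefore
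\[
 \sum_{i\le j}\bigl(2r'(E_i)-1\bigr)=\sum_{i\le j}\bigl(2r(E_i)-3\bigr)
 \ \ge\ \bigl(2r(E_*)-1\bigr)+j-3.
\]
Applying \eqref{eq:stiff} to $E_*,E_{j+1},\dots,E_m$, we obtain
\[
 \sum_{i=1}^m\bigl(2r'(E_i)-1\bigr)\ \ge\ 2r-2+\min(m-j+1,3)+j-3
 =2(r-1)-2+\min(m,j+2).
\]
Since $j+2\ge3$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stiff}]
We use induction on $r$. For $r=1$ the variety is a point. For $r\ge2$, take
$e,f,\eta,\eta'$ from Lemma~\ref{lem:pencil}, and choose the model $Y_E$ so
that $\pi=e/f$ is a morphism to $\PP^1$. For general $t$, each component of
$\pi^{-1}(t)$ is obtained from the hyperplane $e=tf$ by adjoining square roots
of the restricted ratios. Constants are squares in $\C$, so this component is
birational to $Y_{E'}$. It is of general type by Lemma~\ref{lem:restrict} and
induction. Since $\pi\eta'=\eta$ is regular, the divisor of $\eta'$ contains
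$\pi^*(\infty)$. Now apply (G3).
\end{proof}

\section{Non-stiff arrangements}\label{sec:nonstiff}

\begin{theorem}[Converse theorem]\label{thm:converse}
If $E$ is not stiff, then $Y_E$ is not of general type. If $Y_E$ dominates a
positive-dimensional variety of general type, then some subset of $E$ of rank
at least two is a stiff arrangement in its span.
\end{theorem}

\begin{lemma}[A fibration]\label{lem:fibration}
If $E$ is not stiff, then it has a partition $E_1,\dots,E_m$ with $m\ge2$ for
which the natural map $Y_E\dashrightarrow\prod_iY_{E_i}$ is dominant. Its
general fiber is irreducible of positive dimension, and either is a rational
curve or has $\kappa=0$.
\end{lemma}

\begin{proof}
\emph{Choice of the partition.}
Fix a general $p\in W^*$. For a partition $\calP=\{E_1,\dots,E_m\}$, let
$L_\calP$ be the space of $x\in W^*$ for which $e(x)/e(p)$ depends only on the
class of $e$. Denote its value on $E_i$ by $t_i(x)$. The linear forms $t_i$
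span the dual of $L_\calP$. The projective space $\PP(L_\calP)$ is the closure
of the fiber through $p$ of
$\PP(W^*)\dashrightarrow\prod_i\PP(\langle E_i\rangle^*)$. The annihilator of
$L_\calP$ is $\sum_i(\langle E_i\rangle\cap p^\perp)$, so
\begin{equation}\label{eq:d}
 d=d(\calP):=\dim L_\calP\ \ge\ r-\sum_i\bigl(r(E_i)-1\bigr).
\end{equation}
Call $\calP$ \emph{light} if $d\ge2$ and $m\le2d$. If $\calP$ violates
\eqref{eq:stiff}, then \eqref{eq:d} gives $2d\ge m+3-\min(m,3)=\max(m,3)$, so
$\calP$ is light. Choose a light partition with $m$ least. Then $m\ge d\ge2$.

\emph{Dominance.}
No proper coarsening of $\calP$ has the same $d$, since it would be light.
Apply Theorem~\ref{thm:lovasz} to the spaces $\langle E_i\rangle$ and
$H=p^\perp$. By \eqref{eq:d}, a coarsening that attains the minimum has the
same $d$ as $\calP$, so it is $\calP$ itself. Thus equality holds in
\eqref{eq:d}, and the map is dominant by a dimension count.

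\emph{The fiber.}
For a set $I$ of classes, let $\rho(I)$ be the rank of $\{t_i:i\in I\}$.
Merging these classes imposes the equations $t_i=t_j$ for $i,j\in I$. As
$t_i(p)=1$, this lowers $d$ by exactly $\rho(I)-1$. In particular, the $t_i$
are pairwise non-proportional and form an arrangement $T$ of rank $d$. A point
of $\prod_iY_{E_i}$ fixes the square roots of the ratios within each class.
Only the square roots of the $t_i/t_1$ remain to be chosen, so the general
fiber is birational to the irreducible variety $Y_T$.

If $|I|\ge2$ and $\rho(I)<d$, then the merged partition has dimension at least
two and is not light. This gives
\begin{equation}\label{eq:I}
 |I|\le2\rho(I)-2-(2d-m).
\end{equation}
Suppose $m<2d$. Then \eqref{eq:I} fails for $|I|=2$, so $d=2$ and $m\le3$. In
this case $Y_T$ is a line or a conic. Suppose instead that $m=2d$. Then
$\mathbf 1_T$ is a weighting by \eqref{eq:I}, so $\kappa(Y_T)\ge0$ by
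Lemma~\ref{lem:regular}. The normalization $N$ of $\PP^{d-1}$ in $\C(Y_T)$ is
branched with index two along exactly $2d$ hyperplanes. By the Hurwitz formula
$2K_N$ is trivial, so $\kappa(Y_T)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The first assertion follows from Lemma~\ref{lem:fibration} and (G1). For the
second, use induction on $|E|$. Let $\varphi:Y_E\dashrightarrow Z$ be
dominant, with $Z$ of general type and positive dimension. Then $r\ge2$, so we
are done if $E$ is stiff. Otherwise take the fibration of
Lemma~\ref{lem:fibration}. The image under $\varphi$ of a very general fiber
is of general type by (G1), and hence is a point by (G2). Thus $\varphi$
factors through $\prod_iY_{E_i}$. By (G1), some $Y_{E_i}$ dominates a
positive-dimensional variety of general type, and $|E_i|<|E|$.
\end{proof}

\section{Distance varieties}\label{sec:distance}

Orient the edges of a graph, and identify the edge $e=uv$ with the linear form
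$z_e=z_v-z_u$. This makes the edge set an arrangement, in which $r(S)$ is
$|V(S)|$ minus the number of components of $S$.

\begin{lemma}[The two notions of stiffness]\label{lem:same}
A graph with at least two edges and no isolated vertex is stiff if and only if
its arrangement is stiff.
\end{lemma}

\begin{proof}
A disconnected graph violates both \eqref{eq:stiffgraph} and \eqref{eq:stiff}
with $m=2$. For a connected graph $r=n-1$, so the right sides agree. We have
$2r(S)-1\le2|V(S)|-3$, with equality for connected $S$. Hence \eqref{eq:stiff}
implies \eqref{eq:stiffgraph}. For the converse, split every class into its
components. This does not increase $\sum_i(2r(E_i)-1)$ and does not decrease
$m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Put $z_v=x_v+iy_v$ and $w_v=x_v-iy_v$, and orient $e_0$ so that
$z_{e_0}=w_{e_0}=1$. The equations of $X_G$ become $d_e^2=z_ew_e$. For
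$e\ne e_0$, the $z_e$ and $w_e$ are pairwise non-proportional polynomials of
degree one. The products $z_ew_e$ are therefore independent modulo squares,
and $X_G$ is geometrically irreducible.

The variety $Y=Y_E$ has function field $\C(z)(\sqrt{z_e}:e\ne e_0)$. Let
$\Gamma$ be the group of sign changes of these square roots. By equivariant
resolution, we may take $Y$ smooth and projective with a faithful regular
action of $\Gamma$. The function field of $Y\times Y$ is
$\C(z,w)(\sqrt{z_e},\sqrt{w_e})$. The subfield fixed by the diagonal action of
$\Gamma$ is generated over $\C(z,w)$ by the products
$d_e=\sqrt{z_e}\sqrt{w_e}$. Thus $X_G$ is birational to $(Y\times Y)/\Gamma$.

\emph{Part (i).}
A nonidentity $\gamma\in\Gamma$ has fixed locus $Y^\gamma\times Y^\gamma$, of
codimension at least two. If $G$ is stiff, then $Y$ is of general type by
Lemma~\ref{lem:same} and Theorem~\ref{thm:stiff}, and so is $X_G$ by
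Lemma~\ref{lem:quotient}. Conversely, if $X_G$ is of general type, then so are
$Y\times Y$ and $Y$ by (G1). Then $G$ is stiff by Theorem~\ref{thm:converse}.

\emph{Part (ii).}
A stiff subgraph $H$ is connected, and $X_G$ dominates $X_H$. Conversely, if
$X_G$ dominates a positive-dimensional variety of general type, then so do
$Y\times Y$ and, by (G1), $Y$. Theorem~\ref{thm:converse} and
Lemma~\ref{lem:same} give a stiff subgraph.

\emph{Part (iii).}
Adjoin the class $\{e\}$ to any partition of $E-e$. Then \eqref{eq:stiffgraph}
gives $\sum_i(2|V(E_i)|-3)\ge2n-3$ for the original partition. By the
Lov\'asz--Yemini criterion, $G-e$ is generically rigid, so
Theorem~\ref{thm:global} applies. Normalizing a complex placement by affine
changes of $z$ and of $w$ multiplies all squared distances by one constant.
Hence the image in $M_G$ of a generic point of $X_G$ determines all its
squared distances. These determine every $x_v$ and every product $y_uy_v$. So
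$X_G\to M_G$ has degree two, and it is birationally the quotient by
$y\mapsto-y$.

This reflection is induced by the involution $\iota$ that swaps the factors of
$Y\times Y$. Thus $M_G$ is birational to
$(Y\times Y)/(\Gamma\times\langle\iota\rangle)$. For any $\gamma\in\Gamma$,
the fixed locus of $\gamma\iota$ is the graph of $\gamma$, which has
codimension $n-2\ge2$. Lemma~\ref{lem:quotient} completes the proof.
\end{proof}

\begin{proposition}[Non-density]\label{prop:nondense}
Assume Conjecture~\ref{conj:BL}. If $G$ has a stiff subgraph $H$, then a
nonzero real polynomial vanishes on all rational placements of $G$. If $H$ is
also $3$-connected, then one vanishes on all length-rational placements.
\end{proposition}

\begin{proof}
We may take $G=H$. We may also discard placements with $p(v_1)=p(v_2)$, which
satisfy a polynomial equation. Identify $\R^2$ with $\C$, and normalize $p$ by
$\zeta\mapsto(\zeta-p(v_1))/(p(v_2)-p(v_1))$. A rational placement becomes a
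rational point of $X_H$. A length-rational placement becomes a real point of
$X_H$ with rational image in $M_H$. In the respective cases,
Theorem~\ref{thm:class} and Conjecture~\ref{conj:BL} confine these points to a
proper closed subset of $X_H$. Its projection to the $2n-4$ vertex coordinates
has dimension less than $2n-4$, so it lies in a hypersurface. Undoing the
normalization and clearing denominators gives the polynomial.
\end{proof}

\section{Rational polygons and triangulations}\label{sec:dense}

Write $n_i=|V(E_i)|$. If some $n_i$ equals $n$, then the left side of
\eqref{eq:stiffgraph} is at least $2n-3+(m-1)$. So only partitions with all
$n_i<n$ need to be checked.

\begin{lemma}[A counting test]\label{lem:test}
Let $H$ be $2$-connected with $n\ge5$ vertices, and let $\theta\in\{0,1\}$.
Suppose that $H$ has at least $3n-6+\theta$ edges, and that any $k$ vertices
with $4\le k<n$ span at most $3k-7+\theta$ edges. Then $H$ is stiff.
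\end{lemma}

\begin{proof}
Take a partition with all $n_i<n$. If $m=2$, then $n_1+n_2\ge n+2$ by
$2$-connectivity, which is \eqref{eq:stiffgraph}. Let $m\ge3$. If all
$n_i\le3$, then $\sum_i(2n_i-3)\ge|E|\ge2n-1$. Otherwise put
$\varepsilon_i=3n_i-\frac92-|E_i|$. Every $\varepsilon_i$ is at least
$\frac12$, and a class with $n_i\ge4$ has $\varepsilon_i\ge\frac52-\theta$.
Therefore
\[
 \frac32\sum_i(2n_i-3)=|E|+\sum_i\varepsilon_i
 \ \ge\ (3n-6+\theta)+\Bigl(\frac52-\theta\Bigr)+1\ >\ \frac32(2n-2).
 \qedhere
\]
\end{proof}

\begin{proposition}[Extremal bound]\label{prop:extremal}
Every graph with $n\ge3$ vertices and at least $3n-5$ edges has a
$3$-connected stiff subgraph.
\end{proposition}

\begin{proof}
Pass to a subgraph with the fewest vertices that satisfies the hypothesis.
Then $n\ge5$, and any $k$ vertices with $3\le k<n$ span at most $3k-6$ edges.
If the graph were not $3$-connected, we could write $V=V_1\cup V_2$ with
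$V_1,V_2$ proper, $|V_1\cap V_2|=2$, and every edge inside $V_1$ or $V_2$.
There would then be at most $3(n+2)-12=3n-6$ edges, which is false. Now apply
Lemma~\ref{lem:test} with $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A stacked triangulation has $3n-6$ edges and is $3$-degenerate. This gives the
density statement, which goes back to Almering. A configuration with more than
$3n-6$ rational distances is a length-rational placement of one of the
finitely many graphs on $\{1,\dots,n\}$ with at least $3n-5$ edges.
Propositions~\ref{prop:extremal} and~\ref{prop:nondense} give a polynomial for
each such graph, and we take their product. Finally, $\binom n2>3n-6$ for
$n\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(i)]
Stacked triangulations are $3$-degenerate, hence approximable. Cut any other
triangulation along its separating triangles. Each piece is $K_4$ or a
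$4$-connected triangulation, and the pieces are not all $K_4$. Let $H$ be a
$4$-connected piece. It has $n\ge6$ vertices and $3n-6$ edges. Suppose that $k$
of its vertices, with $4\le k<n$, spanned $3k-6$ edges. They would induce a
triangulation, and a face of it containing another vertex would give a
separating triangle of $H$. Thus Lemma~\ref{lem:test} applies with $\theta=0$.
\end{proof}

\section{Graphs of maximum degree four}\label{sec:four}

\begin{theorem}[Joining theorem]\label{thm:join}
Let $V=A\sqcup B$, and suppose that $G[A]$ and $G[B]$ are approximable. Suppose
that at most four edges join $A$ to $B$, and that no vertex lies on four of
them. Then $G$ is approximable.
\end{theorem}

\begin{proof}
Identify $\R^2$ with $\C$, and denote a vertex and its position by the same
letter. Call the joining edges \emph{bars}. Write them as $a_jb_j$ with
$a_j\in A$ and $b_j\in B$, and put $\ell_j=b_j-a_j$. Let $\calD$ be the closure
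of the set of rational placements. It suffices to show that $\calD$ contains
every \emph{general} placement, that is, every placement outside some proper
algebraic subset.

Call a placement \emph{half-rational} if it is rational on $G[A]$ and on
$G[B]$. Such placements are dense. They remain half-rational when $B$ is moved
by a rational translation or homothety. We also use that rational unit vectors
are dense on the unit circle, and that a rational vector parallel to one has
rational length.

\medskip\noindent
\emph{Case 1: there are at most three bars, or three bars share a vertex.}
Any three bars form a forest, so the points $-\ell_1,-\ell_2,-\ell_3$ are
non-collinear in a general placement. Start from a general half-rational
placement. By Theorem~\ref{thm:ctz}, a small rational translation of $B$ makes
up to three chosen bars rational. If there is a fourth bar, we may assume
$b_1=b_2=b_3\ne b_4$. A homothety of $B$ about $b_1$ fixes the first three
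bars. The slope of the fourth is a nonconstant M\"obius function of the ratio,
defined over $\Q$. So some rational ratio near $1$ makes the fourth bar
parallel to a rational unit vector.

\medskip
From now on there are four bars, and each vertex lies on at most two. Let $o$
be the intersection of the lines of bars $1$ and $3$.

\medskip\noindent
\emph{Case 2: two bars share a vertex.}
We may assume $a_1=a_2$. After exchanging bars $1$ and $2$ if necessary,
$b_2\notin\{b_1,b_3\}$. In a general placement $o\ne a_j$ for all $j$. The
homothety of $B$ with center $o$ and ratio $\tau$ replaces $\ell_j$ by
\[
 (o-a_j)(1+\tau\delta_j),\qquad \delta_j=\frac{b_j-o}{o-a_j}.
\]
The numbers $\delta_1$ and $\delta_3$ are real.

We claim that $\Phi(\delta_2,\delta_4)\ne0$ for a general placement. Bars
$1,3,4$ have no common vertex, so their lines are not concurrent, and
$\delta_4$ is not real. If $b_4\ne b_2$, then moving $b_2$ changes $\delta_2$
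freely and fixes $\delta_4$. If $b_4=b_2$, then $a_4\ne a_1$. Moving $b_1$ and
$b_3$ then moves $o$, and with it $\delta_4/\delta_2=(o-a_1)/(o-a_4)$, through
an open set, while $b_2$ still controls $\delta_2$. This proves the claim.

Approximate a general placement by a half-rational one. There are at most three
distinct points $a_j$, so Theorem~\ref{thm:ctz} gives a rational point $o'$
near $o$ at rational distance from all of them. The lines $a_1o'$ and $a_3o'$
are not parallel. Hence a small rational translation of $B$ puts $b_1$ on the
first line and $b_3$ on the second. Now $o=o'$, all $|o-a_j|$ are rational, and
$\delta_1,\delta_3\in\Q$. By Lemma~\ref{lem:love}, a homothety with a suitable
rational ratio near $1$ makes all four bars rational.

\medskip\noindent
\emph{Case 3: the bars are disjoint.}
Let $p_\tau$ be obtained from $p$ by applying $b\mapsto b+\tau(b-o)$ to $B$.
Its bar vectors are $\ell_j(1+\tau\gamma_j)$, where
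$\gamma_j=(b_j-o)/\ell_j$. Again $\gamma_1$ and $\gamma_3$ are real. We use two
statements about placements with nonzero bars in which $o$ is defined.

(a) \emph{If $p\in\calD$ and $\Phi(\gamma_2,\gamma_4)\ne0$, then
$p_\tau\in\calD$ for all real $\tau$.} For rational $p$ this follows from
Lemma~\ref{lem:love}. The condition on $\Phi$ is open and $p_\tau$ is
continuous in $p$, so the general case follows by taking limits.

(b) \emph{If bars $1$ and $2$ lie on distinct parallel lines and
$\Phi(\ell_3/\ell_1,\ell_4/\ell_1)\ne0$, then $p\in\calD$.} Approximate $p$ by
a half-rational placement, and $\ell_1/|\ell_1|$ by a rational unit vector $u$.
Since $b_1-b_2$ is not parallel to $u$, a homothety of $B$ with rational ratio
near $1$ makes $(\ell_1-\ell_2)/u$ real. A small rational translation then
makes both $\ell_1/u$ and $\ell_2/u$ real. We still have
$\Phi(\ell_3/u,\ell_4/u)\ne0$. Translate $B$ by $xu$, with a small rational
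$x$ given by Lemma~\ref{lem:love}. All four bars now have rational length.

For a general $p$, let $\tau(p)$ solve the linear equation
$\operatorname{Im}\bigl(\ell_2(1+\tau\gamma_2)/\ell_1\bigr)=0$, and put
$p'=p_{\tau(p)}$. Bars $1$ and $2$ of $p'$ are parallel. We need
$\tau(p)\ne-1$, and we need $p'$ to satisfy the nondegeneracy conditions of (a)
and (b). These requirements say that finitely many rational functions of $p$
are defined and nonzero, so one example suffices. Put bars $1$ and $2$ on
distinct parallel lines, with bar $3$ transverse to them. Then $\tau(p)=0$, and
neither $\gamma_2$ nor $\ell_3/\ell_1$ is real. Choosing $a_4$ and $b_4$
prescribes $\ell_4$ and $\gamma_4$ freely, so both values of $\Phi$ can be made
nonzero.

Thus for general $p$ we have $p'\in\calD$ by (b). The placements $p$ and $p'$
have the same point $o$, and they differ by an invertible homothety of $B$
about it. Hence $p\in\calD$ by (a).
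\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(ii)]
Let $G$ be connected with maximum degree at most four. No proper subgraph of
$G$ is $4$-regular, so every proper subgraph is $3$-degenerate. The same holds
for $G$ if it is not $4$-regular, and then $G$ is approximable.

Let $G$ be $4$-regular, so that $n\ge5$, $|E|=2n$, and every edge cut has even
size. Suppose some nontrivial cut has at most four edges. No vertex lies on
four of them, since the rest of its side would then be cut off from the graph.
So Theorem~\ref{thm:join} applies.

Otherwise, any $k$ vertices with $2\le k\le n-2$ span at most $(4k-6)/2=2k-3$
edges. Any $k=n-1$ vertices span $2k-2$ edges. Take a partition with all
$n_i<n$. If at most one class has $n_i=n-1$, then
$\sum_i(2n_i-3)\ge|E|-1=2n-1$. If two classes do, then the sum is at least
$4n-10\ge2n-1$. Thus $G$ is stiff.

The last sentence of Theorem~\ref{thm:families} follows from (i), (ii), and
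Proposition~\ref{prop:nondense}.
\end{proof}

\section{Pentagon insertion}\label{sec:pentagon}

The last argument needs only one surface, of the kind studied in~\cite{CTZ}.
The point is that moving the fifth vertex shrinks the admissible region while
the surface stays fixed.

\begin{proof}[Proof of Theorem~\ref{thm:pentagon}]
Let $A_1=(0,1)$, $A_2=(0,0)$, $A_3=(1,0)$, and $A_4=(1,1)$. Let $R$ be the set
of points of $\Q^2$ at rational distance from all four. View the $A_j$ as
complex numbers. Points of $R$ lift to rational points of the surface
\[
 d_j^2=(z-A_j)(w-\overline{A_j})\quad(1\le j\le4),
 \qquad z=x+iy,\quad w=x-iy.
\]
As in Section~\ref{sec:distance}, this surface is birational to the quotient of
a product of two curves by the diagonal action of $(\Z/2)^4$. Each curve is a
cover of $\PP^1$ of degree $16$, branched with index two over five points, so
it has genus five. By Lemma~\ref{lem:quotient}, the surface is of general type.

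Conjecture~\ref{conj:BL} therefore gives a nonzero polynomial vanishing on $R$.
Write it as $y^kg(x,y)$ with $g(x,0)\not\equiv0$. Choose $u_0\in(0,1)$ and a
disk $N$ about $(u_0,0)$ on which $g$ has no zero. No point of $R\cap N$ has
$y>0$.

The points of $\Q^2$ at rational distance from $A_1$ and $A_4$ are dense, by
Theorem~\ref{thm:ctz}. Choose such a point $A_5=(u,v)$ in the open unit square,
close to $(u_0,0)$. Then $A_1A_2A_3A_4A_5$ is a simple pentagon with rational
vertices and sides. An admissible point has $y>0$. It also lies inside the
angle at $A_1$, hence to the left of the line $A_1A_5$. Likewise it lies to the
right of the line $A_4A_5$. So it lies in the open triangle with vertices
\[
 (u,v),\qquad\Bigl(\frac{u-v}{1-v},0\Bigr),\qquad\Bigl(\frac{u}{1-v},0\Bigr).
\]
For $A_5$ close enough to $(u_0,0)$, this triangle is contained in $N$. Then no
admissible point belongs to $R$. Clearing denominators gives the required
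pentagon.
\end{proof}

\paragraph{Perspective.}
By Theorem~\ref{thm:class}(ii), stiff subgraphs are the only source of maps
from $X_G$ onto positive-dimensional varieties of general type. This suggests
that every graph without a stiff subgraph is approximable. We have proved this
for triangulations and for maximum degree four, but not in general. Over $\Q$,
the fibers arising from Lemma~\ref{lem:fibration} can be twisted, and we do not
know how to find a first rational point on them.

\begin{thebibliography}{99}\small
\bibitem{Almering} J.~H.~J. Almering, Rational quadrilaterals,
\emph{Indag. Math.} 25 (1963), 192--199.
\bibitem{ABT} K. Ascher, L. Braune, and A. Turchet, The Erd\H{o}s--Ulam
problem, Lang's conjecture and uniformity, \emph{Bull. London Math. Soc.} 52
(2020), 1053--1063.
\bibitem{Benediktovich} V.~I. Benediktovich, On rational approximation of a
geometric graph, \emph{Discrete Math.} 313 (2013), 2061--2064.
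\bibitem{Berry} T.~G. Berry, Points at rational distance from the vertices of
a triangle, \emph{Acta Arith.} 62 (1992), 391--398.
\bibitem{Besicovitch} A.~S. Besicovitch, Rational polygons,
\emph{Mathematika} 6 (1959), 98.
\bibitem{dBP} M. de Borbon and D. Panov, A Miyaoka--Yau inequality for
hyperplane arrangements in $\mathbb{CP}^n$, arXiv:2411.09573.
\bibitem{ChangSun} D.~J. Chang and T. Sun, Harborth's conjecture for
4-regular planar graphs, \emph{GD 2024}, LIPIcs 320, Article 38.
\bibitem{CTZ} P. Corvaja, A. Turchet, and U. Zannier, Rational distances from
given rational points in the plane, arXiv:2403.02030.
\bibitem{Daykin} D.~E. Daykin, Rational polygons, \emph{Mathematika} 10
(1963).
\bibitem{Edmonds} J. Edmonds, Submodular functions, matroids, and certain
polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon
and Breach, 1970, 69--87.
\bibitem{GGM} J. Geelen, A. Guo, and D. McKinnon, Straight line embeddings of
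cubic planar graphs with integer edge lengths, \emph{J. Graph Theory} 58
(2008), 270--274.
\bibitem{GT} S.~J. Gortler and D.~P. Thurston, Generic global rigidity in
complex and pseudo-Euclidean spaces, in \emph{Rigidity and Symmetry},
Springer, 2014, 131--154.
\bibitem{Hirzebruch} F. Hirzebruch, Arrangements of lines and algebraic
surfaces, in \emph{Arithmetic and Geometry II}, Birkh\"auser, 1983, 113--140.
\bibitem{JJ} B. Jackson and T. Jord\'an, Connected rigidity matroids and unique
realizations of graphs, \emph{J. Combin. Theory Ser. B} 94 (2005), 1--29.
\bibitem{JO} B. Jackson and J.~C. Owen, The number of equivalent realisations
of a rigid graph, arXiv:1204.1228.
\bibitem{Kawamata} Y. Kawamata, Characterization of abelian varieties,
\emph{Compositio Math.} 43 (1981), 253--276.
\bibitem{Kintali} S. Kintali, On the Harborth conjecture. Part I.
Quadrilaterals, arXiv:2607.02535.
\bibitem{LMvL} A. Logan, D. McKinnon, and R. van Luijk, Density of rational
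points on diagonal quartic surfaces, \emph{Algebra Number Theory} 4 (2010),
1--20.
\bibitem{Lovasz} L. Lov\'asz, Flats in matroids and geometric graphs, in
\emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.
\bibitem{LY} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane,
\emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.
\bibitem{Love} J.~R. Love, Rational configuration problems and a family of
curves, arXiv:2310.02534.
\bibitem{Mordell} L.~J. Mordell, Rational quadrilaterals, \emph{J. London
Math. Soc.} 35 (1960), 277--282.
\bibitem{Mori} S. Mori, Classification of higher-dimensional varieties,
\emph{Proc. Sympos. Pure Math.} 46, Part 1 (1987), 269--331.
\bibitem{Reid} M. Reid, Young person's guide to canonical singularities,
\emph{Proc. Sympos. Pure Math.} 46, Part 1 (1987), 345--414.
\bibitem{Shaffaf} J. Shaffaf, A solution of the Erd\H{o}s--Ulam problem on
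rational distance sets assuming the Bombieri--Lang conjecture, \emph{Discrete
Comput. Geom.} 60 (2018), 283--293.
\bibitem{Sun} T. Sun, Drawing some 4-regular planar graphs with integer edge
lengths, \emph{Proc. CCCG} 2013.
\bibitem{Tao} T. Tao, The Erd\H{o}s--Ulam problem, varieties of general type,
and the Bombieri--Lang conjecture, blog post, 20 December 2014.
\end{thebibliography}

\end{document}
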